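\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{COR}{Corollary}
\newtheorem*{SIGMA}{$\sigma$-Reflection at $\nu^+$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{setup}{Setup}

\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\newcommand{\gch}{\textsf{\textup{GCH}}}
\newcommand{\sch}{\textsf{\textup{SCH}}}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\tr}{tr}

\title[Reflection with any countable gap]{Stationary reflection at $\aleph_{\omega+1}$\\ with any countable gap at $\aleph_\omega$}
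\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poveda, Rinot and Sinapova obtained, from infinitely many supercompact cardinals, a singular strong limit cardinal $\kappa$ such that $2^\kappa=\kappa^{++}$ and finite families of stationary subsets of $\kappa^+$ reflect simultaneously. Later work brought this down to $\kappa=\aleph_\omega$, still with a gap of two. We show that the gap may be any countable successor ordinal greater than one. For every nonzero $\alpha<\omega_1$, it is consistent that $\gch$ holds below $\aleph_\omega$, that $2^{\aleph_\omega}=\aleph_{\omega+\alpha+1}$, and that finite families of stationary subsets of $\aleph_{\omega+1}$ reflect simultaneously. The large cardinal hypothesis is weaker than a cardinal $\kappa$ that is $\kappa^+$-supercompact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family $\mathcal S$ of stationary subsets of a regular uncountable cardinal $\mu$ \emph{reflects simultaneously} iff there is $\delta<\mu$ of uncountable cofinality such that $S\cap\delta$ is stationary in $\delta$ for all $S\in\mathcal S$. Magidor \cite{Mag} forced every finite family of stationary subsets of $\aleph_{\omega+1}$ to reflect simultaneously. It is much harder to obtain reflection at the successor of a cardinal at which the singular cardinal hypothesis ($\sch$) fails.

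The first such model was described by Sharon \cite{Sharon}. In \cite{PRS2}, Poveda, Rinot and Sinapova developed an iteration scheme for $\Sigma$-Prikry forcings and applied it to a limit $\kappa$ of $\omega$ many supercompact cardinals. In their extension, $\kappa$ is a strong limit, $2^\kappa=\kappa^{++}$, and finite families of stationary subsets of $\kappa^+$ reflect simultaneously. This result has been improved in three directions.
\begin{itemize}
\item \emph{Larger power.} Ben-Neria, Hayut and Unger \cite{BHU}, and Gitik \cite{Git}, used overlapping extenders. This allows $2^\kappa$ to be arbitrarily large and $\kappa$ to have any cofinality, but $\kappa$ remains a limit of inaccessible cardinals.
\item \emph{Weaker hypothesis.} Building on work of Hayut and Unger \cite{HU}, the paper \cite{BHU} obtains $2^\kappa=\kappa^{++}$ with finite simultaneous reflection from a $\kappa^+$-$\Pi^1_1$-subcompact cardinal carrying a $(\kappa,\kappa^{++})$-extender.
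\item \emph{Smaller cardinals.} Reflection at $\aleph_{\omega+1}$ with $\aleph_\omega$ a strong limit and $2^{\aleph_\omega}=\aleph_{\omega+2}$ was obtained in \cite{PRS3} and in \cite{BHU}. Benhamou and Sinapova \cite{BS} obtained reflection at $\aleph_{\omega_1+1}$ with the failure of $\sch$ at $\aleph_{\omega_1}$. A preprint of Oren \cite{Oren} treats uncountable cofinalities from a weaker hypothesis, but its main theorems do not involve the failure of $\sch$.
\end{itemize}

To our knowledge, $\aleph_{\omega+2}$ is the only value of $2^{\aleph_\omega}$ that has been obtained with reflection and the failure of $\sch$ at $\aleph_\omega$. If reflection is not required, then every successor cardinal between $\aleph_\omega$ and $\aleph_{\omega_1}$ is a possible value, by theorems of Shelah \cite{Sh83} and of Gitik and Magidor \cite{GM}. In this paper, we show that all of these values are compatible with reflection, in the following strong form.

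\begin{SIGMA}
Every family of fewer than $\nu$ many stationary subsets of $\nu^+$ is the union of an increasing $\omega$-sequence of subfamilies, each of which reflects simultaneously.
\end{SIGMA}

This principle implies that every finite family reflects simultaneously. The large cardinal notions in the next statement are recalled in Definition~\ref{lc}.

\begin{MAIN}
Assume $\gch$. Suppose that $0<\alpha<\omega_1$, and that $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact and $H_\lambda$-strong for $\lambda:=\kappa^{+\alpha+1}$. Then there is a forcing extension in which $\kappa=\aleph_\omega$ and all of the following hold:
\begin{enumerate}
\item $2^{\aleph_n}=\aleph_{n+1}$ for all $n<\omega$;
\item $2^{\aleph_\omega}=\aleph_{\omega+\alpha+1}$;
\item $\sigma$-reflection at $\aleph_{\omega+1}$. In particular, every finite family of stationary subsets of $\aleph_{\omega+1}$ reflects simultaneously.
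\end{enumerate}
\end{MAIN}

\begin{COR}
Assume $\gch$ and that some cardinal $\kappa$ is $\kappa^+$-supercompact. Then for every nonzero $\alpha<\omega_1$, Clauses \textup{(1)--(3)} hold in a forcing extension.
\end{COR}

Clause~(3) cannot be strengthened to simultaneous reflection of countable families, as that would imply $\sch$ at $\aleph_\omega$ \cite[\S5]{PRS1}. Clause~(2) covers every value below $\aleph_{\omega_1}$ that violates $\sch$ and is allowed by K\"onig's theorem. We know of no model, with or without reflection, in which $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}>\aleph_{\omega_1}$. Our argument is confined to countable cofinality; see Question~\ref{q}.

\medskip

If $\kappa$ is to become $\aleph_\omega$ while $\lambda$ survives, then a copy of the interval $(\kappa,\lambda]$ appears above each Prikry point, and all but finitely many of its cardinals have to be collapsed. Interleaved collapses tend to create non-reflecting stationary sets. In \cite{PRS3} and \cite{BS}, such sets are destroyed one at a time by a long iteration.

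Here we do not define a Prikry-type poset at all. We iterate an extender $\omega$ times, obtaining models $M_n$ with direct limit $M_\omega$. We then construct a decreasing sequence of generic extensions $W_n$ of $M_n$, and a set $X$ that belongs to all of them. The final model is $N:=M_\omega[X]$, and its properties are read off from the $W_n$'s. Two features accommodate an infinite gap. First, the collapses of $(\kappa,\lambda]$ are $\kappa^{++}$-closed. They add no subsets of $\kappa^+$, so their images in $M_\omega$ are not needed for reflection and can be left out of $X$. Second, a cardinal that is collapsed in every $W_n$ can still be shown to survive in $N$, by comparing its cofinalities in the $W_n$'s.

Several ingredients come from earlier work. The description of Prikry extensions through iterated ultrapowers is due to Bukovsk\'y \cite{Buk77} and Dehornoy \cite{Deh}, and for extenders to Merimovich \cite{Mer}; see also Hayut \cite{Hay}. Its use for reflection comes from \cite{HU} and \cite{BHU}, which are the closest predecessors of this paper. From them we take the pulling back of stationary sets to finite iterates, and the idea of avoiding the points of old cofinality $\kappa$ by means of a closed forcing whose images along the iteration are all retained. Altering a Cohen generic on the range of an embedding is Woodin's surgery method. Sparing a growing finite set of cardinals at each level goes back to \cite{Sh83} and \cite{GM}.

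\subsection{Organization of this paper}
In Section~\ref{ground}, we collect standard tools and prepare the ground model. In Section~\ref{blocks}, we introduce three building blocks and prove the mutual genericity lemma on which the construction rests. In Section~\ref{iteration}, we define $N$ and compute its cardinal arithmetic. In Section~\ref{reflection}, we prove reflection in $N$ and deduce the Main Theorem and its Corollary. We also show there that, without collapses, one supercompact cardinal suffices for an arbitrarily large power.

\subsection{Notation and conventions}
Stronger conditions are smaller. A poset is \emph{$\theta$-closed} iff its decreasing sequences of length less than $\theta$ have lower bounds. We write $E^\mu_\tau$ for $\{\beta<\mu\mid\cf(\beta)=\tau\}$, and $E^\mu_{<\tau}$ for the set of limit ordinals below $\mu$ of cofinality less than $\tau$. The posets $\Add(\theta,1)$, $\Col(\theta,\tau)$ and $\Col(\theta,{<}\tau)$ are the usual Cohen and L\'evy posets. Infinite products have full support. Our general references are \cite{Cum} and \cite{Jech}.

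\section{Embeddings and the ground model}\label{ground}

\subsection{Standard tools}

\begin{definition}
An elementary embedding $e:M\to M'$ between inner models has \emph{width ${\le}\theta$} iff every element of $M'$ belongs to $e(z)$ for some $z\in M$ with $|z|^M\le\theta$.
\end{definition}

Such an embedding is continuous at every ordinal whose $M$-cofinality exceeds $\theta$.

\begin{fact}[{see \cite[\S15]{Cum}}]\label{transfer}
Suppose that $e:M\to M'$ has width ${\le}\theta$, and that $\mathbb P$ is $\theta^+$-closed in $M$. Then every dense open subset of $e(\mathbb P)$ in $M'$ includes $e(\mathcal D)$ for some dense open $\mathcal D\s\mathbb P$ in $M$. Hence, if $G\s\mathbb P$ is $M$-generic, then the upward closure of $e[G]$ is $M'$-generic. We denote it by $e(G)$. The map $e$ lifts to an elementary embedding from $M[G]$ to $M'[e(G)]$, again of width ${\le}\theta$.
\end{fact}

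\begin{fact}\label{basic}
Let $\theta$ be a regular uncountable cardinal.
\begin{enumerate}
\item\label{easton} \textup{(Easton)} If $\mathbb P$ is $\theta$-cc and $\mathbb Q$ is $\theta$-closed, then every sequence of ordinals of length less than $\theta$ in $V^{\mathbb P\times\mathbb Q}$ belongs to $V^{\mathbb P}$.
\item\label{mutual} If $|\mathbb P|<\theta$ and $\mathbb Q$ is $\theta$-closed, then any $V$-generic filters for $\mathbb P$ and for $\mathbb Q$ are mutually generic.
\item\label{small} Suppose that $|\mathbb P|<\theta$ and $G\s\mathbb P$ is generic. Every club of $\theta$ in $V[G]$ includes a club from $V$. If $\dot S_G$ is stationary in $\theta$, then so is $\{\beta\mid p\Vdash\beta\in\dot S\}$ for some $p\in G$.
\item\label{shelah} \textup{(Shelah; see \cite{Eis})} If $\chi\ge\theta$ is regular, then $\theta$-closed forcing preserves the stationarity of subsets of $E^{\chi^+}_{<\theta}$.
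\item\label{cohen} If $\theta^{<\theta}=\theta$, then every atomless $\theta$-closed poset of size $\theta$ is forcing equivalent to $\Add(\theta,1)$.
\end{enumerate}
\end{fact}

\begin{fact}[Bukovsk\'y \cite{Buk73}]\label{buk}
Suppose that $M\s N$ are inner models of $\zfc$, and $\theta$ is regular and uncountable in $M$. Suppose that for every function $f\in N$ from an ordinal to the ordinals, there is a function $F\in M$ with the same domain such that $f(\xi)\in F(\xi)$ and $|F(\xi)|^M<\theta$ for all $\xi$. Then $N$ is a generic extension of $M$ by a $\theta$-cc poset.
\end{fact}

\subsection{Preparing the ground model}\label{prep}

In this subsection, we assume $\gch$, fix a nonzero $\alpha<\omega_1$, and write $\lambda:=\kappa^{+\alpha+1}$.

\begin{definition}\label{lc}
The cardinal $\kappa$ is \emph{$\kappa^+$-$\Pi^1_1$-subcompact} iff for every $A\s H_{\kappa^+}$ and every $\Pi^1_1$ sentence $\varphi$ true in $(H_{\kappa^+},\in,A)$, there are $\chi<\kappa$, $\bar A\s H_{\chi^+}$ and an elementary embedding $\pi:(H_{\chi^+},\in,\bar A)\to(H_{\kappa^+},\in,A)$ with critical point $\chi$, such that $\varphi$ is true in $(H_{\chi^+},\in,\bar A)$.

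It is \emph{$H_\lambda$-strong} iff it is the critical point of an elementary embedding from $V$ into a transitive class that includes $H_\lambda$.
\end{definition}

Suppose that $\kappa$ is $H_\lambda$-strong. Passing to the ultrapower by the derived $(\kappa,\lambda)$-extender, we obtain $j:V\to M$ such that:
\begin{enumerate}[label=(J\arabic*)]
\item\label{j1} $\crit(j)=\kappa$, $j(\kappa)>\lambda$ and $H_\lambda\s M$;
\item\label{j2} $M=\{j(f)(\xi)\mid f:\kappa\to V,\ \xi<\lambda\}$, so that $j$ has width ${\le}\kappa$;
\item\label{j3} $M$ is closed under $\kappa$-sequences.
\end{enumerate}
Clause~\ref{j1} holds because the original target model has a bijection between $\lambda$ and $H_\lambda$ that is represented by a function on $\kappa$ evaluated at $\kappa$. Clause~\ref{j3} follows from the other two.

Let $U$ be the normal measure derived from $j$, let $i:V\to M_U$ be its ultrapower, and let $k:M_U\to M$ be the factor map. Then $M_U$ is closed under $\kappa$-sequences, $|i(\kappa)|=\kappa^+$, and $k$ is the identity on $H_{\kappa^+}$. Put $\bar\lambda:=(\kappa^{+\alpha+1})^{M_U}$, so that $k(\bar\lambda)=\lambda$. For $\xi<\lambda$, we have $j(f)(\xi)\in k(i(f)[\bar\lambda])$. Thus $k$ has width ${\le}\bar\lambda$.

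\begin{lemma}\label{preparation}
Suppose that $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact and $H_\lambda$-strong. Then there is a cofinality-preserving extension in which $\gch$ holds, $\kappa$ is $H_\lambda$-strong, and the following is forced by $\Add(\kappa^+,1)$:
\begin{itemize}
\item[$(\circledast)$] If $\rho<\kappa$ is regular and $\mathcal S$ is a family of at most $\rho$ many stationary subsets of $E^{\kappa^+}_{<\rho}$, then there is a regular $\chi$ with $\rho<\chi<\kappa$ such that $\mathcal S$ reflects simultaneously at a point of cofinality $\chi^+$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathbb E=\mathbb E_{\kappa+1}$ be the Easton-support iteration that forces with $\Add(\chi^+,1)$ at every inaccessible $\chi\le\kappa$. It preserves cofinalities and $\gch$. Using nice names, we regard it as a definable subset of $H_{\kappa^+}$. For a generic $G$, write $G_\beta$ for its first $\beta$ stages and $g_\chi$ for its stage $\chi$.

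\begin{claim}
$\kappa$ is $H_\lambda$-strong in $V[G]$.
\end{claim}
\begin{proof}
Both $i(\mathbb E_\kappa)$ and $j(\mathbb E_\kappa)$ begin with $\mathbb E$, and $k$ lifts to a map from $M_U[G]$ to $M[G]$. In $M_U[G]$, the remainder of $i(\mathbb E_\kappa)$ is $\bar\lambda^+$-closed and has $i(\kappa)$ many maximal antichains. As $M_U[G]$ is closed under $\kappa$-sequences in $V[G]$ and $|i(\kappa)|=\kappa^+$, we can build in $V[G]$ an $M_U[G]$-generic filter $G'$ for this remainder. By Fact~\ref{transfer}, $k(G')$ is $M[G]$-generic. So $j$ lifts to a map from $V[G_\kappa]$ to $M[G*k(G')]$ of width ${\le}\kappa$. By Fact~\ref{transfer} applied to $g_\kappa$, it lifts to $V[G]$. The target includes $M[G]$, which includes the $H_\lambda$ of $V[G]$ since $|\mathbb E|<\lambda$.
\end{proof}

The product of two copies of $\Add(\kappa^+,1)$ is isomorphic to $\Add(\kappa^+,1)$. So an $\Add(\kappa^+,1)$-extension of $V[G]$ is again an $\mathbb E$-extension of $V$, and the next claim suffices.

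\begin{claim}
$\mathbb E$ forces $(\circledast)$.
\end{claim}
\begin{proof}
Suppose that $p$ forces $\langle\dot S_\xi\mid\xi<\rho\rangle$ to be a sequence of stationary subsets of $E^{\kappa^+}_{<\rho}$. This is a $\Pi^1_1$ statement over $H_{\kappa^+}$ about $p$, $\rho$ and $A:=\{(\xi,\beta,q)\mid q\Vdash\beta\in\dot S_\xi\}$. Code $p$ and $\rho$ into the predicate and apply subcompactness. We obtain an inaccessible $\chi$ with $\rho<\chi<\kappa$, a predicate $\bar A$, an embedding $\pi$, and $\bar p\in\mathbb E_{\chi+1}$ with $\pi(\bar p)=p$. The condition $\bar p$ forces that the subsets $\bar S_\xi$ of $\chi^+$ described by $\bar A$ are stationary.

The map $\pi$ is the identity on $\mathbb E_\chi$. So, for any generic $G$, it lifts to a map from $H_{\chi^+}[G_\chi]$ to $H_{\kappa^+}[G_\kappa]$. Then $\bigcup\pi[g_\chi]$ is a condition in the $\Add(\kappa^+,1)$ of $V[G_\kappa]$. Let $q$ agree with $\bar p$ up to and including stage $\chi$, and have a name for this union at stage $\kappa$. Then $q\le p$.

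Let $G$ be generic with $q\in G$. Then $\pi[G_{\chi+1}]\s G$, so $\pi[\bar S_\xi]\s S_\xi$ for every $\xi$. The stages above $\chi$ add no subsets of $\chi^+$, so each $\bar S_\xi$ is stationary in $V[G]$. Its points have cofinality less than $\rho$, so $\pi$ is continuous at each of them. Hence every $S_\xi$ reflects at $\sup\pi[\chi^+]$, an ordinal of cofinality $\chi^+$.
\end{proof}
This proves the lemma.
\end{proof}

\section{Building blocks}\label{blocks}

\begin{setup}
Until the end of the proof of the Main Theorem, $V$ is a model as in the conclusion of Lemma~\ref{preparation}. We fix $j$, $M$, $U$, $i$, $M_U$, $k$ and $\bar\lambda$ as in Subsection~\ref{prep}, computed in this model.
\end{setup}

\subsection{Building Block I: the guiding generic}
Let $\rho_0:=(\lambda^+)^M$ and $\mathbb K:=\Col(\rho_0,{<}j(\kappa))^M$. Then $\mathbb K$ is the $k$-image of $\Col(\bar\lambda^+,{<}i(\kappa))^{M_U}$. The latter poset is $\kappa^+$-closed in $V$, and only $\kappa^+$ many of its maximal antichains belong to $M_U$. So $V$ contains an $M_U$-generic filter for it. Transferring this filter along $k$, we fix an $M$-generic filter $K\s\mathbb K$ with $K\in V$.

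\subsection{Building Block II: collapsing the gap}
Let $\Theta$ be the set of cardinals in $[\kappa^{++},\lambda^+]$ that are successors of regular cardinals. As $\alpha$ is countable, $\Theta$ is the union of an increasing sequence $\langle\Theta_n\mid n<\omega\rangle$ of finite sets, with $\kappa^{++},\lambda^+\in\Theta_0$. Define
$$\mathbb C_n:=\prod\{\Col(\theta,\tau)\mid\theta<\tau^+\text{ are consecutive elements of }\Theta_n\},$$
and $\mathbb C_{\ge n}:=\prod_{m\ge n}\mathbb C_m$. Since $H_\lambda\s M$, the model $M$ computes each $\mathbb C_n$ correctly.

\begin{lemma}\label{collapses}
$\mathbb C_{\ge n}$ is $\kappa^{++}$-closed and has size $\lambda$. For every $\theta\in\Theta_n$, it is the product of a poset of size less than $\theta$ and a $\theta$-closed poset.
\end{lemma}
\begin{proof}
The first assertion is clear from $\gch$. Let $\theta=\tau^+$ be in $\Theta_n$, so that $\theta\in\Theta_m$ for all $m\ge n$. Every L\'evy factor of $\mathbb C_{\ge n}$ either has size at most $\tau$ or is $\theta$-closed. There are countably many factors, and $\tau^{\aleph_0}=\tau$ since $\tau$ is regular and uncountable.
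\end{proof}

\subsection{Building Block III: a club and a Cohen function}
Let $\mathbb A$ consist of all pairs $a=(c^a,f^a)$, where $c^a$ is a closed bounded subset of $\kappa^+$ and $f^a$ is a partial function from $\lambda$ to $\kappa$ of size at most $\kappa$. We let $b\le a$ iff $c^b$ end-extends $c^a$ and $f^b\supseteq f^a$. Every decreasing sequence of length at most $\kappa$ has an infimum, obtained by taking unions and closing the first coordinate. We use the same notation for conditions in the images of $\mathbb A$.

\begin{definition}
$\mathbb R$ is the subposet of $i(\mathbb A)$ consisting of all $r$ such that $i(\beta)\notin c^r$ for every $\beta\in E^{\kappa^+}_\kappa$.
\end{definition}

We will force with $\mathbb R$ over $V$. Note that for every $r\in\mathbb R$ there is $d\s\lambda$ of size at most $\kappa$ with $\dom(f^r)\s i(d)$. Indeed, if $r=[g]_U$, take $d:=\bigcup_{\nu<\kappa}\dom(f^{g(\nu)})$.

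\begin{lemma}\label{R}
$\mathbb R$ is closed under infima of decreasing sequences of length at most $\kappa$. For every $n<\omega$, the poset $\mathbb A^n\times\mathbb R$ is $\kappa^+$-closed and $\kappa^{++}$-cc, and has size $\lambda$. Every subset of $\kappa^+$ that it adds belongs to an intermediate extension by $\Add(\kappa^+,1)$.
\end{lemma}
\begin{proof}
A decreasing sequence in $\mathbb R$ of length at most $\kappa$ belongs to $M_U$, so it has an infimum in $i(\mathbb A)$. If a new top point is added to the closed set, its $M_U$-cofinality is at most $\kappa$. For $\beta\in E^{\kappa^+}_\kappa$, the $M_U$-cofinality of $i(\beta)$ is $i(\kappa)$. So the infimum is in $\mathbb R$. Also, $|\mathbb A|=|\mathbb R|=\lambda^\kappa=\lambda$.

For $d\s\lambda$, let $\mathbb Q_d$ consist of all $(a_0,\dots,a_{n-1},r)$ such that $\dom(f^{a_m})\s d$ for all $m<n$ and $\dom(f^r)\s i(d)$. This is an atomless $\kappa^+$-closed factor of $\mathbb A^n\times\mathbb R$. If $|d|\le\kappa^+$, then $|\mathbb Q_d|=\kappa^+$, and so $\mathbb Q_d$ is equivalent to $\Add(\kappa^+,1)$ by Fact~\ref{basic}\eqref{cohen}.

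Every condition lies in some $\mathbb Q_d$ with $|d|\le\kappa$. Given $\kappa^{++}$ many conditions, we may assume that the corresponding sets $d$ form a $\Delta$-system with root $d^*$. Two of the conditions have the same restriction to $\mathbb Q_{d^*}$. They are compatible, because $i(d)\cap i(d')=i(d\cap d')$. Finally, by the chain condition, a nice name for a subset of $\kappa^+$ is a $\mathbb Q_d$-name for some $d$ of size $\kappa^+$.
\end{proof}

Call $a'\in\mathbb A$ a \emph{variant} of $a\in\mathbb A$ iff $c^{a'}=c^a$, $\dom(f^{a'})=\dom(f^a)$, and the two functions differ at fewer than $\kappa$ many places.

\begin{definition}
For $r\in\mathbb R$, let $r^*$ be obtained from $k(r)$ by changing the value of $f^{k(r)}$ at $j(\xi)$ to $\xi$, for every $\xi<\lambda$ with $j(\xi)\in\dom(f^{k(r)})$. For a filter $G\s\mathbb R$, let $G^*$ be the upward closure of $\{r^*\mid r\in G\}$ in $j(\mathbb A)$.
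\end{definition}

As $\dom(f^{k(r)})\s j(d)$ for some $d$ of size at most $\kappa$, at most $\kappa$ many values are changed. By \ref{j1} and \ref{j3}, $r^*$ is in $j(\mathbb A)$, and $M$ sees it as a variant of $k(r)$. The map $r\mapsto r^*$ is order-preserving, so $G^*$ is a filter.

A $V$-generic $G\s\mathbb R$ thus yields two filters, $G^*$ and $j(G)$. The next lemma says that they are mutually generic over $M$.

\begin{lemma}\label{key}
Suppose that $\mathbb B$ is $\kappa^+$-closed and $B\times G$ is $V$-generic for $\mathbb B\times\mathbb R$. Then:
\begin{enumerate}
\item $G^*\times j(B)\times j(G)$ is $M$-generic for $j(\mathbb A\times\mathbb B\times\mathbb R)$;
\item the club $E\s j(\kappa^+)$ added by $G^*$ omits $j(\beta)$ for every $\beta\in E^{\kappa^+}_\kappa$;
\item the function $F:j(\lambda)\to j(\kappa)$ added by $G^*$ satisfies $F(j(\xi))=\xi$ for every $\xi<\lambda$.
\end{enumerate}
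\end{lemma}
\begin{proof}
Given Clause~(1), the other two follow from the definitions of $\mathbb R$ and $r^*$, together with $j=k\circ i$.

Let $\mathcal D\in M$ be dense open in $j(\mathbb A\times\mathbb B\times\mathbb R)$. By Fact~\ref{transfer}, fix a dense open $\mathcal D_0\s\mathbb A\times\mathbb B\times\mathbb R$ with $j(\mathcal D_0)\s\mathcal D$. Put
$$\mathcal D_1:=\{(a,b,r)\mid (a',b,r)\in\mathcal D_0\text{ for every variant }a'\text{ of }a\}.$$

\begin{claim}
$\mathcal D_1$ is dense and open.
\end{claim}
\begin{proof}
It is open because a variant of an extension of $a$ extends a variant of $a$.

For density, we build a decreasing sequence $\langle(a_\nu,b_\nu,r_\nu)\mid\nu\le\kappa\rangle$ below a given condition. At limit stages, take the infimum in the first coordinate and lower bounds in the others. At stage $\nu<\kappa$, we are handed a partial function $s_\nu$ from $\dom(f^{a_\nu})$ to $\kappa$ of size less than $\kappa$. Overwrite $f^{a_\nu}$ by $s_\nu$, extend the resulting triple into $\mathcal D_0$, and then restore the original values on $\dom(s_\nu)$. This gives the next term.

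Since $\kappa^{<\kappa}=\kappa$, we can arrange by bookkeeping that every partial function from $\dom(f^{a_\kappa})$ to $\kappa$ of size less than $\kappa$ occurs as some $s_\nu$. Any variant $a'$ of $a_\kappa$ is then obtained by overwriting with some $s_\nu$. So $(a',b_\kappa,r_\kappa)$ extends the member of $\mathcal D_0$ found at stage $\nu$.
\end{proof}

\begin{claim}\label{diag}
The set of all $(b,r)\in\mathbb B\times\mathbb R$ such that $(r,i(b),i(r))\in i(\mathcal D_1)$ is dense.
\end{claim}
\begin{proof}
Given $(b_0,r_0)$, we build a decreasing sequence $\langle(b_\nu,r_\nu)\mid\nu\le\kappa\rangle$ and conditions $v_\nu\in\mathbb A$ for $\nu<\kappa$. Once $r_\nu$ is defined, we fix $g_\nu:\kappa\to\mathbb A$ with $r_\nu=[g_\nu]_U$.

$\br$ At a limit $\nu\le\kappa$, let $r_\nu$ be the infimum of the earlier $r_\xi$'s, and let $b_\nu$ be a lower bound of the earlier $b_\xi$'s.

$\br$ Given $(b_\nu,r_\nu)$ with $\nu<\kappa$, let $u_\nu$ be the infimum of $\langle g_\xi(\nu)\mid\xi<\nu\rangle$ if this sequence is decreasing, and the trivial condition otherwise. Pick $(v_\nu,b_{\nu+1},r_{\nu+1})\in\mathcal D_1$ below $(u_\nu,b_\nu,r_\nu)$. By adding a large successor ordinal to $c^{r_{\nu+1}}$, we may assume that
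\begin{equation}\tag{$\star$}\label{star}
i(\sup(c^{v_\nu}))<\sup(c^{r_{\nu+1}}).
\end{equation}

By normality, the map $\nu\mapsto\langle g_\xi(\nu)\mid\xi<\nu\rangle$ represents $\langle r_\xi\mid\xi<\kappa\rangle$ in $M_U$. So $[\nu\mapsto u_\nu]_U=r_\kappa$, and $v:=[\nu\mapsto v_\nu]_U$ extends $r_\kappa$ in $i(\mathbb A)$.

We check that $v\in\mathbb R$. Suppose that $\beta\in E^{\kappa^+}_\kappa$ and $i(\beta)\in c^v$. Then $\beta\in c^{v_\nu}$ for some $\nu$. As $c^v$ end-extends $c^{r_{\nu+1}}$, we infer from \eqref{star} that $i(\beta)\in c^{r_{\nu+1}}$. This contradicts $r_{\nu+1}\in\mathbb R$.

For every $\nu<\kappa$, the triple $(v_\nu,b_\kappa,v)$ extends $(v_\nu,b_{\nu+1},r_{\nu+1})$, so it lies in $\mathcal D_1$. By \L o\'s's theorem, $(v,i(b_\kappa),i(v))\in i(\mathcal D_1)$. Thus $(b_\kappa,v)$ is as required.
\end{proof}

Pick $(b,r)\in B\times G$ in the dense set of Claim~\ref{diag}. Applying $k$, we get $(k(r),j(b),j(r))\in j(\mathcal D_1)$. Since $r^*$ is a variant of $k(r)$ in $M$, it follows that $(r^*,j(b),j(r))\in j(\mathcal D_0)\s\mathcal D$.
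\end{proof}

\section{The iteration}\label{iteration}

\subsection{Defining the models}
Let $\langle M_n,j_{n,m}\mid n\le m\le\omega\rangle$ be the iteration of $j$. Thus $M_0=V$, the map $j_{n,n+1}$ is the version of $j$ computed in $M_n$, and $M_\omega$ is the direct limit, which is well-founded. For $n\le\omega$, write
$$j_n:=j_{0,n},\qquad\kappa_n:=j_n(\kappa),\qquad\mu_n:=j_n(\kappa^+),\qquad\lambda_n:=j_n(\lambda),$$
and for $n<\omega$ write $\rho_n:=j_n(\rho_0)$. So $\kappa_n<\mu_n<\lambda_n<\rho_n<\kappa_{n+1}$. As usual, $\crit(j_{n,\omega})=\kappa_n$ and $\sup_{n<\omega}\kappa_n=\kappa_\omega$. The models $M_n$ and $M_\omega$ have the same subsets of $\kappa_n$, and the part of the system from $n$ onward is definable in $M_n$.

Each $j_{n,m}$ has width ${\le}\kappa_n$. To see this, argue by induction on $m$. Any $x\in M_{m+1}$ belongs to $j_{m,m+1}(y)$ for some $y$ of size at most $\kappa_m$ in $M_m$. In turn, $y\in j_{n,m}(z)$ for some $z\in M_n$ of size at most $\kappa_n$, all of whose members may be assumed to have size at most $\kappa_n$. Then $x\in j_{n,m+1}(\bigcup z)$. The case $m=\omega$ follows, since $M_\omega$ is the direct limit.

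For $n<\omega$, define the following posets of $M_n$:
\begin{itemize}
\item $\mathbb L_0:=\Col(\omega_1,{<}\kappa)$ and $\mathbb L_{n+1}:=\mathbb L_n\times j_n(\mathbb C_n)\times j_n(\mathbb K)$;
\item $\mathbb Y_n:=j_n(\mathbb A^n\times\mathbb R)$;
\item $\mathbb T_n:=j_n(\mathbb C_{\ge n})$.
\end{itemize}
In $M_n$, the poset $\mathbb L_n$ is $\kappa_n$-cc and has size $\kappa_n$, while $\mathbb Y_n\times\mathbb T_n$ is $\mu_n$-closed.

Fix a $V$-generic filter $L_0\times G\times\prod_{m<\omega}C_m$ for $\mathbb L_0\times\mathbb R\times\mathbb C_{\ge0}$. By Fact~\ref{transfer}, $j_n(G)$ is $M_n$-generic. Let $H_n\s j_{n+1}(\mathbb A)$ be the filter $j_n(G)^*$, where the operation $*$ is that of $M_n$. Define:
\begin{itemize}
\item $L_{n+1}:=L_n\times j_n(C_n)\times j_n(K)$;
\item $Y_n:=\prod_{m<n}j_{m+1,n}(H_m)\times j_n(G)$;
\item $T_n:=j_n(\prod_{m\ge n}C_m)$.
\end{itemize}

\begin{lemma}
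For every $n<\omega$, the filter $L_n\times Y_n\times T_n$ is $M_n$-generic for $\mathbb L_n\times\mathbb Y_n\times\mathbb T_n$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being our choice of generic. Assume the statement for $n$. Lemma~\ref{key} holds for $M_n$ by elementarity. Applying it with $\mathbb B:=j_n(\mathbb A^n\times\mathbb C_{\ge n+1})$ shows that $Y_{n+1}\times T_{n+1}$ is $M_{n+1}$-generic.

The filter $L_n\times j_n(C_n)$ is generic over $M_n$, hence over $M_{n+1}$, for a poset of size $\lambda_n$ in $M_{n+1}$. The filter $j_n(K)$ is $M_{n+1}$-generic for a $\rho_n$-closed poset. So $L_{n+1}$ is $M_{n+1}$-generic, by Fact~\ref{basic}\eqref{mutual}. By the same fact, it is mutually generic with $Y_{n+1}\times T_{n+1}$.
\end{proof}

\begin{definition}
For $n<\omega$, let $W_n:=M_n[L_n\times Y_n\times T_n]$.
\end{definition}

The whole construction from level $n$ onward can be carried out in $W_n$. So $W_m\s W_n$ for $m\ge n$, and these models are uniformly definable in $W_n$.

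\begin{lemma}\label{Wn}
\begin{enumerate}
\item\label{w1} Every $\kappa_n$-sequence of ordinals in $W_n$ belongs to $M_n[L_n]$.
\item\label{w2} Every subset of $\mu_n$ in $W_n$ belongs to $M_n[L_n\times Y_n]$.
\item\label{w3} $W_n$ is an extension of $M_n$ by a poset of size $\lambda_n$.
\item\label{w4} Let $\tau\in[\kappa,\lambda]$ be regular in $V$. For all large $n$, every ordinal whose $M_n$-cofinality exceeds $j_n(\tau)$ has $W_n$-cofinality exceeding $j_n(\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clauses \eqref{w1}--\eqref{w3} follow from Lemmas \ref{collapses} and \ref{R} and Fact~\ref{basic}\eqref{easton}. Clause~\eqref{w4} for $\tau=\kappa$ follows from Clause~\eqref{w1}. If $\tau>\kappa$, then $\tau^+\in\Theta_n$ for all large $n$. For such $n$, the same two lemmas show that $\mathbb L_n\times\mathbb Y_n\times\mathbb T_n$ is the product of a $j_n(\tau^+)$-cc poset and a $j_n(\tau^+)$-closed poset. Now apply Fact~\ref{basic}\eqref{easton}.
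\end{proof}

By Fact~\ref{transfer}, $j_{n,\omega}$ lifts to an elementary embedding from $M_n[Y_n]$ to $M_\omega[j_{n,\omega}(Y_n)]$, where
$$j_{n,\omega}(Y_n)=\prod_{m<n}j_{m+1,\omega}(H_m)\times j_\omega(G).$$

\begin{definition}
Let $X$ be a set of ordinals that codes, through a bijection in $M_\omega$, the sequence $\langle(L_n,j_{n,\omega}(Y_n))\mid n<\omega\rangle$. Let
$$N:=\bigcup\{L[a,X]\mid a\in M_\omega\text{ is a set of ordinals}\}.$$
\end{definition}

Note that the filters $j_{n,\omega}(T_n)$ are not coded into $X$.

\subsection{Verification}

\begin{lemma}\label{N}
$N$ is an inner model of $\zfc$, and $M_\omega\s N\s W_n$ for all $n<\omega$.
\end{lemma}
\begin{proof}
The terms of the coded sequence with index at least $n$ are computed in $W_n$. The earlier terms are obtained from the $n$th one by dropping coordinates. So $X\in W_n$, and hence $N\s W_n$. Clearly $M_\omega\s N$.

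The class $N$ is definable in $W_0$ and is a directed union of inner models of $\zfc$. So it is transitive and closed under the G\"odel operations. Every subset of $N$ in $W_0$ is included in a single $L[a,X]$: take $a$ to code a large rank initial segment of $M_\omega$. Thus $N$ is almost universal, and it satisfies $\textsf{ZF}$ by \cite[Theorem~13.9]{Jech}. Every element of $N$ is well-orderable in some $L[a,X]$.
\end{proof}

\begin{lemma}\label{cover}
If $\langle x_n\mid n<\omega\rangle\in W_0$ is a sequence of elements of $M_\omega$, then some $z\in M_\omega$ with $|z|^{M_\omega}\le\kappa_\omega$ contains every $x_n$.
\end{lemma}
\begin{proof}
In $W_0$, choose $z_n\in V$ of size at most $\kappa$ with $x_n\in j_\omega(z_n)$. As $W_0$ is an extension of $V$ by an $\omega_1$-closed poset, $\langle z_n\mid n<\omega\rangle\in V$. Take $z:=j_\omega(\bigcup_nz_n)$.
\end{proof}

\begin{lemma}\label{generic}
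$N$ is a set-generic extension of $M_\omega$.
\end{lemma}
\begin{proof}
We verify the hypothesis of Fact~\ref{buk} for the successor of $\lambda_\omega$ in $M_\omega$. Let $f\in N$ be a function from an ordinal $\beta$ to the ordinals. For each $n$, the partial function $f_n:=\{(\xi,\zeta)\mid f(j_{n,\omega}(\xi))=j_{n,\omega}(\zeta)\}$ belongs to $W_n$. By Lemma~\ref{Wn}\eqref{w3}, there is a function $h_n\in M_n$ on $\beta$, whose values have size at most $\lambda_n$ in $M_n$, such that $f_n(\xi)\in h_n(\xi)$ for all $\xi\in\dom(f_n)$.

Let $z$ be given by Lemma~\ref{cover} for $\langle j_{n,\omega}(h_n)\mid n<\omega\rangle$. In $M_\omega$, let $F(\xi)$ be the union of all sets $h(\xi)$ of size at most $\lambda_\omega$, where $h\in z$ is a function defined at $\xi$. Then $|F(\xi)|\le\lambda_\omega$. For each $\xi<\beta$, there is $n$ such that both $\xi$ and $f(\xi)$ are in the range of $j_{n,\omega}$. So $f(\xi)\in j_{n,\omega}(h_n)(\xi)\s F(\xi)$.
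\end{proof}

\begin{lemma}\label{below}
$N$, $W_n$ and $M_n[L_n]$ have the same subsets of $\kappa_n$. In $N$, $\kappa_\omega=\aleph_\omega$ and $\gch$ holds below $\aleph_\omega$.
\end{lemma}
\begin{proof}
A subset of $\kappa_n$ in $W_n$ belongs to $M_n[L_n]$. It has an $\mathbb L_n$-name coded by a subset of $\kappa_n$, and this name belongs to $M_\omega$. So the set belongs to $M_\omega[L_n]\s N$. As $N\s W_n$, the first assertion follows.

The model $M_n$ satisfies $\gch$ and sees $\mathbb L_n$ as a finite product of L\'evy collapses acting on disjoint intervals. Each factor has the form $\Col(\theta,\tau)$ with $\theta\le\tau$ regular, or $\Col(\theta,{<}\kappa_m)$ with $\theta$ regular and $m\le n$. By Easton's lemma and the usual counting of names, $M_n[L_n]$ satisfies $\gch$, and its infinite cardinals up to $\kappa_n$ are $\omega$, $\omega_1$, $\kappa_n$ and, for $m<n$,
$$\kappa_m,\quad\mu_m,\quad\text{the members of }j_m(\Theta_m\setminus\{\lambda^+\}),\quad\rho_m.$$
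This list is finite. Since $\kappa_\omega=\sup_n\kappa_n$, the second assertion follows from the first.
\end{proof}

\begin{lemma}\label{above}
Every regular cardinal of $M_\omega$ above $\kappa_\omega$ is regular in $N$. In particular, $\mu_\omega=\aleph_{\omega+1}$ and $\lambda_\omega=\aleph_{\omega+\alpha+1}$ in $N$.
\end{lemma}
\begin{proof}
Suppose that $\theta>\kappa_\omega$ is regular in $M_\omega$, but $\sigma:=\cf^N(\theta)<\theta$. Then $\sigma$ is regular in $M_\omega$, and $\sigma\ne\kappa_\omega$. For all large $n$, write $\theta=j_{n,\omega}(\theta_n)$ and $\sigma=j_{n,\omega}(\sigma_n)$. The cardinals $\sigma_n<\theta_n$ are regular in $M_n$ and different from $\kappa_n$, so $j_{n,\omega}$ is continuous at both. As $N\s W_n$, we get
$$\cf^{W_n}(\theta_n)=\cf^{W_n}(\theta)=\cf^{W_n}(\sigma)\le\sigma_n.$$

$\br$ If $\sigma<\kappa_\omega$, then $\sigma_n<\kappa_n<\theta_n$. This contradicts Lemma~\ref{Wn}\eqref{w4} for $\tau=\kappa$.

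$\br$ If $\kappa_\omega<\sigma\le\lambda_\omega$, then, as $j_\omega$ fixes all countable ordinals, $\sigma=j_\omega(\tau)$ for some regular $\tau\in(\kappa,\lambda]$. So $\sigma_n=j_n(\tau)$, contradicting Lemma~\ref{Wn}\eqref{w4} for large $n$.

$\br$ If $\sigma>\lambda_\omega$, then $\theta_n>\lambda_n$ is singular in $W_n$. This contradicts Lemma~\ref{Wn}\eqref{w3}.
\end{proof}

For $n<\omega$, let $E_n\s\mu_{n+1}$ and $F_n:\lambda_{n+1}\to\kappa_{n+1}$ be the club and the function added by $H_n$. Their images under the lifted map $j_{n+1,\omega}$ are the club $E_n^\omega\s\mu_\omega$ and the function $F^\omega_n:\lambda_\omega\to\kappa_\omega$ added by $j_{n+1,\omega}(H_n)$. The sequence $\langle(E_n^\omega,F_n^\omega)\mid n<\omega\rangle$ belongs to $N$.

\begin{lemma}\label{power}
In $N$, $2^{\kappa_\omega}=\lambda_\omega$.
\end{lemma}
\begin{proof}
Let $\gamma<\lambda_\omega$. For all large $n$, write $\gamma=j_{n,\omega}(\gamma_n)$. By Lemma~\ref{key}(3), $F_n(\gamma_{n+1})=\gamma_n$. Since $\gamma_n<\lambda_n<\crit(j_{n+1,\omega})$, it follows that $F^\omega_n(\gamma)=\gamma_n$. So $\gamma\mapsto\langle F_n^\omega(\gamma)\mid n<\omega\rangle$ is an injection in $N$ from $\lambda_\omega$ into ${}^\omega\kappa_\omega$.

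For the upper bound, \ref{j2} gives $|j(\lambda)|=\lambda$. By elementarity and induction, each $\lambda_n$ has size $\lambda$ in $V$, and hence so does $\kappa_\omega$. Therefore ${}^\omega\kappa_\omega$ has size at most $\lambda$ in $W_0$, while $(\lambda^+)^V$ remains a cardinal there. By Lemma~\ref{above}, the successor of $\lambda_\omega$ in $N$ is $j_\omega(\lambda^+)\ge(\lambda^+)^V$. So it cannot inject into ${}^\omega\kappa_\omega$ in $N$. Finally, $\kappa_\omega$ is a strong limit of countable cofinality in $N$, so that $2^{\kappa_\omega}=\kappa_\omega^{\aleph_0}$ there.
\end{proof}

\section{Reflection}\label{reflection}

\subsection{Traces}
We first dispose of the points whose cofinality in $M_\omega$ is $\kappa_\omega$.

\begin{lemma}\label{bad}
In $N$, every stationary subset of $\mu_\omega$ has a stationary subset included in $(E^{\mu_\omega}_\tau)^{M_\omega}$ for some $\tau<\kappa_\omega$.
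\end{lemma}
\begin{proof}
Suppose that $\gamma<\mu_\omega$ has cofinality $\kappa_\omega$ in $M_\omega$. Write $\gamma=j_{n,\omega}(\beta)$, so that $\beta$ has cofinality $\kappa_n$ in $M_n$. By Lemma~\ref{key}(2), $j_{n,n+1}(\beta)\notin E_n$, and hence $\gamma\notin E_n^\omega$. Thus $\bigcap_nE_n^\omega$ is a club in $N$ that contains no such $\gamma$. The remaining limit ordinals below $\mu_\omega$ fall into at most $\kappa_\omega$ many classes according to their $M_\omega$-cofinality, and $\mu_\omega$ is regular in $N$.
\end{proof}

\begin{definition}
For $S\s\mu_\omega$ in $N$, let $\tr_n(S):=\{\beta<\mu_n\mid j_{n,\omega}(\beta)\in S\}$. This set belongs to $W_n$.
\end{definition}

\begin{lemma}\label{traces}
If $S\s\mu_\omega$ is stationary in $N$, then $\tr_n(S)$ is stationary in $W_n$ for all but finitely many $n$.
\end{lemma}
\begin{proof}
Suppose that the set $I$ of exceptional $n$'s is infinite. Working in $W_0$, choose for each $n\in I$ a club $D_n\in W_n$ in $\mu_n$ that is disjoint from $\tr_n(S)$. By Lemma~\ref{Wn}\eqref{w2} and Fact~\ref{basic}\eqref{small}, we may assume that $D_n\in M_n[Y_n]$. Choose a $\mathbb Y_n$-name $\dot D_n\in M_n$ for it. By Lemma~\ref{cover}, some $z\in M_\omega$ of size at most $\kappa_\omega$ contains $j_{n,\omega}(\dot D_n)$ for all $n\in I$.

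In $N$, consider all clubs of $\mu_\omega$ that are obtained by interpreting a name from $z$ by one of the filters $j_{n,\omega}(Y_n)$. There are at most $\kappa_\omega$ of them, so their intersection $D$ is a club. For every $n\in I$, the image of $D_n$ under the lifted map $j_{n,\omega}$ is one of these clubs.

Pick $\gamma\in S\cap D$. As $I$ is infinite, $\gamma=j_{n,\omega}(\beta)$ for some $n\in I$ and $\beta<\mu_n$. Then $\beta\in\tr_n(S)$, and $\beta\in D_n$ by elementarity. This is a contradiction.
\end{proof}

\begin{lemma}\label{local}
Let $n\ge1$, $\theta<\kappa_n$ and $\rho:=\rho_{n-1}$. In $W_n$, suppose that $\langle S_\xi\mid\xi<\theta\rangle$ is a sequence of stationary subsets of $(E^{\mu_n}_{<\rho})^{M_n}$. Then these sets reflect simultaneously in $W_n$ at some $\delta<\mu_n$ with $\cf^{M_n}(\delta)<\kappa_n$.
\end{lemma}
\begin{proof}
Write $V':=M_n[Y_n\times T_n]$, so that $W_n=V'[L_n]$. In $V'$, fix $\mathbb L_n$-names $\langle\dot S_\xi\mid\xi<\theta\rangle$ for the given sets. For $\xi<\theta$ and $p\in\mathbb L_n$, put
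$$S_{\xi,p}:=\{\beta\in(E^{\mu_n}_{<\rho})^{M_n}\mid p\Vdash\beta\in\dot S_\xi\}.$$
By Fact~\ref{basic}\eqref{small}, we can choose in $W_n$ conditions $p_\xi\in L_n$ such that each $S_{\xi,p_\xi}$ is stationary. Note that $S_{\xi,p_\xi}\s S_\xi$. By Lemma~\ref{Wn}\eqref{w1} and the $\kappa_n$-cc of $\mathbb L_n$, some $P\s\mathbb L_n$ of size less than $\kappa_n$ in $M_n$ contains all the $p_\xi$'s.

The array $\langle S_{\xi,p}\mid\xi<\theta,\ p\in P\rangle$ belongs to $V'$ and is coded by a subset of $\mu_n$. By Fact~\ref{basic}\eqref{easton}, it belongs to $M_n[Y_n]$. By Lemma~\ref{R}, it then belongs to an intermediate extension $V''$ of $M_n$ by $\Add(\mu_n,1)$. In $V''$, apply $(\circledast)$ to those members of the array that are stationary there, using a regular cardinal below $\kappa_n$ that exceeds $\rho$, $\theta$ and $|P|$. We obtain a regular $\chi$ with $\rho<\chi<\kappa_n$, and an ordinal $\delta<\mu_n$ of cofinality $\chi^+$, such that every $S_{\xi,p_\xi}\cap\delta$ is stationary in $V''$. These sets remain stationary in $V'$, which has the same $\kappa_n$-sequences of ordinals as $M_n$.

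Finally, $\mathbb L_n$ is the product of $\Col(\rho,{<}\kappa_n)$ and a poset of size $\lambda_{n-1}<\rho$. The first factor is $\rho$-closed. It preserves the stationarity of each $S_{\xi,p_\xi}\cap\delta$ by Fact~\ref{basic}\eqref{shelah}, and it gives $\delta$ cofinality $\rho$. The second factor then preserves their stationarity by Fact~\ref{basic}\eqref{small}.
\end{proof}

\begin{theorem}\label{refl}
In $N$, $\sigma$-reflection holds at $\mu_\omega$.
\end{theorem}
\begin{proof}
In $N$, let $\langle S_\xi\mid\xi<\theta\rangle$ be a sequence of stationary subsets of $\mu_\omega$, with $\theta<\kappa_\omega$. By Lemma~\ref{bad}, we may assume that all points of $S_\xi$ have the same $M_\omega$-cofinality $\tau_\xi<\kappa_\omega$. Fix $m<\omega$ with $\theta<\kappa_m$. For $n>m$, let
$$I_n:=\{\xi<\theta\mid\tau_\xi<\kappa_{n-1}\text{ and }\tr_l(S_\xi)\text{ is stationary in }W_l\text{ for all }l\ge n\}.$$
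These sets increase with $n$, and their union is $\theta$ by Lemma~\ref{traces}. The sequence $\langle I_n\mid m<n<\omega\rangle$ is definable in $W_m$ and is coded by a subset of $\kappa_m$. So it belongs to $N$, by Lemma~\ref{below}.

Fix $n>m$. For $\xi\in I_n$, all points of $\tr_n(S_\xi)$ have $M_n$-cofinality $\tau_\xi<\rho_{n-1}$. By Lemma~\ref{local}, these traces reflect simultaneously in $W_n$ at some $\delta$ with $\cf^{M_n}(\delta)<\kappa_n$. Put $\delta':=j_{n,\omega}(\delta)$. The map $j_{n,\omega}$ is continuous at $\delta$, so $\delta'$ has uncountable cofinality in $W_n$, and therefore in $N$.

Let $D\in N$ be a club in $\delta'$, and let $\xi\in I_n$. Since $D\in W_n$, the set $\{\beta<\delta\mid\sup j_{n,\omega}[\beta]\in D\}$ includes a club of $\delta$ in $W_n$. Pick $\beta\in\tr_n(S_\xi)$ in this set. As $\cf^{M_n}(\beta)<\kappa_n$, we have $j_{n,\omega}(\beta)=\sup j_{n,\omega}[\beta]\in D\cap S_\xi$. Thus $\{S_\xi\mid\xi\in I_n\}$ reflects simultaneously at $\delta'$ in $N$.
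\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of the Main Theorem]
Pass to the extension given by Lemma~\ref{preparation}, and call it $V$. By Lemmas \ref{below}, \ref{above} and \ref{power} and Theorem~\ref{refl}, the model $N$ satisfies $\kappa_\omega=\aleph_\omega$ and Clauses (1)--(3). By Lemma~\ref{generic}, some condition in some poset of $M_\omega$ forces this over $M_\omega$. Since $j_\omega:V\to M_\omega$ is elementary and fixes $\alpha$, some condition in some poset of $V$ forces $\kappa=\aleph_\omega$ together with Clauses (1)--(3).
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $e:V\to M'$ witness that $\kappa$ is $\kappa^+$-supercompact. By $\gch$, the map $\pi:=e\restriction H_{\kappa^+}$ belongs to $M'$. Given $A$ and $\varphi$ as in Definition~\ref{lc}, the triple $(\kappa,A,\pi)$ witnesses in $M'$ the instance of subcompactness for $e(\kappa)$, $e(A)$ and $\varphi$. So $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact in $V$. As $H_{\kappa^{++}}\s M'$, the same is true in $M'$.

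The $(\kappa,e(\kappa))$-extender derived from $e$ is computed from $\pi$, so it belongs to $M'$. The ultrapower of $M'$ by this extender includes $e(V_\kappa)$. Hence $M'$ also sees that $\kappa$ is $H_{\kappa^{+\alpha+1}}$-strong. By elementarity, some cardinal below $\kappa$ satisfies the hypotheses of the Main Theorem in $V$.
\end{proof}

\subsection{A variation and a question}
The countability of $\alpha$ was needed only for the collapses and for the preparation. Omitting both gives the reflection of \cite{PRS2} with an arbitrarily large power, from one supercompact cardinal.

\begin{theorem}
Suppose that $\kappa$ is a Laver-indestructible supercompact cardinal, that $\gch$ holds at and above $\kappa$, and that $\lambda>\kappa^+$ is regular. Then there is a cardinal-preserving extension in which $\kappa$ is a strong limit of countable cofinality, $2^\kappa=\lambda$, and $\sigma$-reflection holds at $\kappa^+$.
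\end{theorem}
\begin{proof}
Using a Laver function, take a supercompactness embedding in which a bijection between $\lambda$ and $H_\lambda$ is represented by a function on $\kappa$ evaluated at $\kappa$. The derived $(\kappa,\lambda)$-extender yields $j$ satisfying \ref{j1}--\ref{j3}. After forcing with $\Add(\kappa^+,1)$, there is still a $\kappa^+$-supercompactness embedding $e$. The $e$-image of any family as in $(\circledast)$ reflects simultaneously at $\sup e[\kappa^+]$, a point of cofinality $\kappa^+$. So $(\circledast)$ is forced.

Run the construction with $\mathbb L_0$, $\mathbb K$ and all the $\mathbb C_n$ trivial. Lemmas \ref{R} and \ref{key} are unaffected. Now $W_n=M_n[Y_n]$ has the same cofinalities and the same subsets of $\kappa_n$ as $M_n$. So $N$ and $M_\omega$ have the same bounded subsets of $\kappa_\omega$. The sequence $\langle F_n^\omega(\kappa_\omega)\mid n<\omega\rangle=\langle\kappa_n\mid n<\omega\rangle$ belongs to $N$, so $\kappa_\omega$ is a strong limit of countable cofinality there. The displayed inequality in the proof of Lemma~\ref{above} is now an immediate contradiction, so $N$ and $M_\omega$ have the same cardinals.

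Lemma~\ref{local}, with $\rho:=\kappa_{n-1}$, follows directly from Lemma~\ref{R} and $(\circledast)$. The proofs of Lemmas \ref{N}, \ref{cover}, \ref{generic}, \ref{power}, \ref{bad} and \ref{traces}, and of Theorem~\ref{refl}, go through as before. We conclude by the elementarity of $j_\omega$.
\end{proof}

The natural extension of the Main Theorem would cover every cofinality, and we have not been able to prove it. A longer iteration passes through limit stages, after which infinitely many of the clubs $E_n$ would have to be carried along together, and Lemma~\ref{key} does not provide for this.

\begin{question}\label{q}
Let $\omega\le\alpha<\omega_2$. Is it consistent that $\aleph_{\omega_1}$ is a strong limit, $2^{\aleph_{\omega_1}}=\aleph_{\omega_1+\alpha+1}$, and every countable family of stationary subsets of $\aleph_{\omega_1+1}$ reflects simultaneously?
\end{question}

\end{document}
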